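\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}

\title{One incident wave determines every non-flat polygonal\\ penetrable grating and its refractive index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in TE polarization, the field of one plane wave measured above a polygonal penetrable grating determines both the profile and the refractive index below it, unless the profile is flat. The corner angles are arbitrary, the profile may overhang, and the contrast may have either sign or be complex. The same holds for the Helmholtz equation with a biperiodic polyhedral interface in three dimensions. The proof also shows that one far-field pattern determines a bounded penetrable polygon or polyhedron with constant index, convex or not. The main tool is a local uniqueness theorem for two corners with a common vertex, obtained from the two highest powers of $\ln r$ in infinitely many terms of the corner expansion. Flat gratings are never identifiable, and we construct non-flat analytic gratings that are not identifiable either.
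\end{abstract}

\section{Introduction}

Recovering a periodic interface from the waves it diffracts is a basic problem of diffractive optics. The direct problem is well understood; see \cite{BS,ES}. This paper concerns the inverse problem with a single plane wave of fixed direction and frequency, observed on one side of the structure. The interface and the material beneath it are both unknown.

For perfectly reflecting gratings the piecewise linear case is settled. The reflection principle gives uniqueness for polygonal profiles and a classification of the exceptions \cite{ESY,EY07,EH10}. The biperiodic counterpart is in \cite{BZZ}.

Transmission conditions admit no such principle, and the uniqueness theorems for general penetrable profiles use many incident waves or many frequencies \cite{St,EY04,YZ}. The closest result with one wave is due to Xiang and Hu \cite[Theorem 2.1]{XH1}. They determine the profile and the lower wave number under three hypotheses: all segments are horizontal or vertical, the profile has no overhangs, and the two competing wave numbers lie on the same side of the upper one. Their sequel \cite{XH2} treats rectangular profiles in TM polarization with known material constants.

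These papers rest on corner scattering theory, which was developed for bounded scatterers in \cite{BPS,EH15,HSV,EH18}. That theory distinguishes two media when one has an exposed corner at which the field of the other is analytic. It determines convex polygons and polyhedra, even with a variable index, but only the convex hull of a non-convex one \cite{EH18}. Bl{\aa}sten and Liu \cite{BL} recover piecewise constant indices on nested convex polyhedra or on known cells, if the field does not vanish at the vertices. Recently Ruff and Xiao \cite{RX} studied several sectors meeting at a point, and again obtained convex hulls. For the related source problem they point out a configuration that their leading-order analysis cannot resolve: two sectors with the same vertex, the same bisector and supplementary angles.

We resolve the case of a common vertex and obtain the following results.
\begin{itemize}
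\item[i)] All three hypotheses of \cite{XH1} are removed. A polygonal or biperiodic polyhedral grating is identifiable from one plane wave if and only if it is not flat (Theorem \ref{main}).
\item[ii)] One far-field pattern determines a bounded piecewise constant medium with disjoint polygonal or polyhedral interfaces. No convexity, smallness or non-vanishing assumption is needed (Theorem \ref{bounded}).
\item[iii)] Theorem \ref{main} becomes false if polygonal profiles are replaced by analytic ones (Theorem \ref{counter}).
\end{itemize}

As in \cite{EH18,XH1}, we use corner asymptotics in the sense of Kondratiev \cite{Ko}. For a piecewise constant potential, each harmonic polynomial in the expansion generates a series of terms with growing powers of $\ln r$. Such series were described by Dauge et al.\ \cite{Da} for a direct eddy-current problem. The uniqueness proofs in \cite{EH18,XH1} use the first singular term. We show that the series generated by the leading polynomial never terminates, and we derive exact recurrences for the coefficients of its two highest logarithmic powers. The behaviour of these recurrences at large order determines both sides of the corner and the contrast.

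Section \ref{s2} states the problem and the results. Section \ref{s3} derives the expansion and the recurrences. The local theorem is proved in Section \ref{s4} and the global theorems in Section \ref{s5}. The counterexample is in the appendix, Section \ref{s6}, and Section \ref{s7} lists what remains open.

\section{Mathematical formulation and main results}\label{s2}

Let $d\in\{2,3\}$ and write $x=(\tilde x,x_d)$. A \emph{polyhedral interface} $\Gamma\subset\R^d$ is the union of a locally finite, possibly empty, simplicial complex of the following kind. For $d=2$ it consists of segments, and each vertex belongs to exactly two of them. For $d=3$ it consists of triangles, and each side belongs to exactly two of them. A \emph{polyhedral potential} is a function $q\in L^\infty(\R^d;\C)$ that is constant on each component of the complement of such an interface.

Let $\mathcal P$ be the set of polyhedral interfaces $\Lambda$ with these properties: $\Lambda$ is $2\pi$-periodic in each component of $\tilde x$ and bounded in $x_d$, and $\R^d\setminus\Lambda$ consists of an upper domain $\Omega^+_\Lambda$ and a lower domain $\Omega^-_\Lambda$, each with boundary $\Lambda$. We call $\Lambda$ \emph{flat} if it is a hyperplane $\{x_d=\ell\}$. For $d=2$, the class $\mathcal P$ contains every simple periodic polygonal curve.

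Let $k_1>0$, and let $k_2\ne k_1$ be a complex number with $\operatorname{Re}k_2\ge0$ and $\operatorname{Im}k_2\ge0$. The incident wave is
\[
u^i(x)=e^{i\alpha\cdot\tilde x-i\beta x_d},\qquad \alpha\in\R^{d-1},\quad \beta>0,\quad |\alpha|^2+\beta^2=k_1^2 .
\]
A \emph{total field} for the grating $(\Lambda,k_2)$ is a solution $u\in H^2_{\rm loc}(\R^d)$ of
\begin{equation}\label{helm}
\Delta u+qu=0,\qquad q=k_1^2\ \text{ in }\Omega_\Lambda^+,\qquad q=k_2^2\ \text{ in }\Omega_\Lambda^-,
\end{equation}
that has the Rayleigh expansions
\begin{equation}\label{ray}
\begin{aligned}
u&=u^i+\sum_{n\in\Z^{d-1}}u_n^+e^{i(\alpha+n)\cdot\tilde x+i\beta_n^+x_d}&&\text{for }x_d>\max_\Lambda x_d,\\
u&=\sum_{n\in\Z^{d-1}}u_n^-e^{i(\alpha+n)\cdot\tilde x-i\beta_n^-x_d}&&\text{for }x_d<\min_\Lambda x_d .
\end{aligned}
\end{equation}
Here $\beta_n^+=(k_1^2-|\alpha+n|^2)^{1/2}$ and $\beta_n^-=(k_2^2-|\alpha+n|^2)^{1/2}$ have non-negative real and imaginary parts. The condition $u\in H^2_{\rm loc}$ includes the continuity of $u$ and its normal derivative across $\Lambda$, so for $d=2$ this is the TE problem. We do not need the direct problem to be uniquely solvable.

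\begin{theorem}\label{main}
Let $\Lambda_1,\Lambda_2\in\mathcal P$, and let $u_1,u_2$ be total fields for $(\Lambda_1,k_{1,2})$ and $(\Lambda_2,k_{2,2})$ with the same incident plane wave. Suppose that $u_1=u_2$ on a non-empty open subset of a hyperplane $\{x_d=b\}$ lying above both profiles. If $\Lambda_1$ is not flat, then
\[
\Lambda_1=\Lambda_2\qquad\text{and}\qquad k_{1,2}=k_{2,2}.
\]
\end{theorem}

Flat profiles must be excluded. Since $k_1^2\neq k_2^2$, we have $\beta_n^++\beta_n^-\ne0$ for all $n$. Matching Fourier coefficients on $\Lambda=\{x_d=\ell\}$ therefore gives
\begin{equation}\label{flat}
u_n^+=0\quad(n\ne0),\qquad u_0^+=\frac{\beta-\beta_0^-}{\beta+\beta_0^-}\,e^{-2i\beta\ell}.
\end{equation}
The heights $\ell$ and $\ell-\pi/\beta$ thus produce the same data.

For bounded scatterers the incident wave may be any entire solution $u^i\not\equiv0$ of $\Delta u^i+k_1^2u^i=0$. The total field solves $\Delta u+qu=0$, and $u-u^i$ satisfies the Sommerfeld radiation condition; see \cite{CK}.

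\begin{theorem}\label{bounded}
Let $q_1,q_2$ be polyhedral potentials in $\R^d$, equal to $k_1^2$ outside a compact set. If their far-field patterns agree for one incident wave, then $q_1=q_2$.
\end{theorem}

\begin{theorem}\label{counter}
In each of the following settings there are an incident plane wave and a one-parameter family of gratings with the same coefficients $u_n^+$, whose profiles are pairwise distinct, non-flat, real-analytic periodic graphs:
\begin{itemize}
\item[(i)] $d=2$, with lower wave numbers satisfying $k_2^2<0$;
\item[(ii)] $d=3$, with lower wave numbers satisfying $0<k_2<k_1$.
\end{itemize}
\end{theorem}

Theorems \ref{main} and \ref{bounded} follow from a local statement. Use coordinates $x=(r\cos\theta,r\sin\theta,y)$, where $y$ and all $y$-derivatives are to be omitted if $d=2$. Put $\T=\R/2\pi\Z$. A \emph{wedge potential} is a complex function $q=q(\theta)$ that is constant on an arc of length $\omega\in(0,2\pi)$ and constant on the complementary arc. It has a \emph{corner} if the two constants differ and $\omega\ne\pi$. The corner is \emph{right} if $\omega\in\{\pi/2,3\pi/2\}$.

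\begin{theorem}\label{local}
Let $q_1,q_2$ be wedge potentials, and let $q_1$ have a corner. Let $\B$ be a ball centred at the origin, and let $u_j\in H^2(\B)$ solve $\Delta u_j+q_ju_j=0$, with $u_1\not\equiv0$. Suppose that $u_1=u_2$ in $\B\cap\{\theta\in I\}$ for a non-empty open arc $I$. If the corner of $q_1$ is right, suppose also that $|I|>\pi/2$. Then $q_1=q_2$.
\end{theorem}

\section{Preliminary lemmas}\label{s3}

We use unique continuation in the following form \cite[Theorem 17.2.6]{Ho}. Let $u\in H^2_{\rm loc}$ satisfy $|\Delta u|\le C|u|$ in a domain. If $\int_{|x-x_0|<\varepsilon}|u|^2=O(\varepsilon^N)$ for all $N$ at some point $x_0$ of the domain, then $u\equiv0$.

A \emph{trigonometric sequence} on a progression $n=n_0+2l$ is a finite sum $\sum_\zeta\gamma_\zeta\zeta^l$ over distinct unimodular numbers $\zeta$, called its frequencies. For example, if $|A|=1$, then $A^n$ has frequency $A^2$.

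\begin{lemma}\label{trig}
The values of a trigonometric sequence for large $l$ determine its coefficients. If it converges as $l\to\infty$, then it is constant.
\end{lemma}
\begin{proof}
The coefficient $\gamma_\zeta$ is the Ces\`aro limit of the sequence multiplied by $\zeta^{-l}$. For a convergent sequence and $\zeta\ne1$ this limit is zero.
\end{proof}

Write
\[
L=\ln r,\qquad e_n=e^{in\theta},\qquad P_n=\partial_\theta^2+n^2,\qquad \cH_n=\operatorname{span}\{e_n,e_{-n}\}.
\]
Fix a cylinder $\{r<R,\ y\in Y\}$ around the origin with closure in $\B$. Let $X_\gamma$ be the space of functions $w(L,\theta,y)$ such that $e^{-\gamma L}\partial_y^lw\in L^2((-\infty,\ln R)\times\T\times Y)$ for all $l\ge0$. The next lemma is an instance of Kondratiev's method \cite{Ko}. We include its proof.

\begin{lemma}\label{expansion}
Let $q=q(\theta)$ be bounded, and let $u\in H^2(\B)$ solve $\Delta u+qu=0$. There are polynomials $U_n$ in $L$, $n\geq 0$, with coefficients in $C^\infty(\overline Y;H^2(\T))$, such that
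\begin{gather}
(P_n+2n\partial_L+\partial_L^2)U_n=-(q+\partial_y^2)U_{n-2},\qquad U_{-2}=U_{-1}=0,\label{rec}\\
\rho_N:=u-\sum_{n<N}e^{nL}U_n\in X_{N-1/2}\qquad\text{for all }N\ge0.\label{rem}
\end{gather}
For any arc $I$, the restriction of $u$ to $\{\theta\in I\}$ determines the restrictions of all $U_n$. If $u\not\equiv0$, there is a first index $m$ with $U_m\not\equiv0$. The function $U_m$ is independent of $L$ and belongs to $\cH_m$ for each $y$.
\end{lemma}
\begin{proof}
By difference quotients, every $\partial_y^lu$ is locally in $H^2$ and hence locally bounded. So $\rho_{-1}=\rho_0=u\in X_{-1/2}$.

Suppose that $U_n$ has been constructed for $n<N$. On polynomials in $L$, the operator $(\partial_L+N)^2-l^2$ is bijective if $|l|\ne N$ and surjective if $|l|=N$. Expanding in the $e_l$, we obtain a polynomial solution $\widetilde U$ of \eqref{rec} for $n=N$ with the stated regularity. Then $w=\rho_N-e^{NL}\widetilde U$ lies in $X_{N-1/2}$, and
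\[
(\partial_L^2+\partial_\theta^2)w=-e^{2L}(q+\partial_y^2)\rho_{N-1}\in X_{N+1/2}.
\]
Cut $w$ off near $L=\ln R$ and extend it by zero to $L\in\R$. For $\xi\in\R$ and $l\in\Z$ we have $|(N+\frac12+i\xi)^2-l^2|\ge\frac14$. The Fourier transform therefore gives a function $\widetilde w$ such that $w-\widetilde w$ is harmonic in $(L,\theta)$ and all $y$-derivatives of $e^{-(N+1/2)L}\widetilde w$ lie in $L^2(\R\times\T\times Y)$.

The $l$th Fourier coefficient of $w-\widetilde w$ is a combination of $e^{\pm lL}$, or of $1$ and $L$ if $l=0$. It lies in $e^{(N-1/2)L}L^2$ near $-\infty$ and in $e^{(N+1/2)L}L^2$ near $+\infty$. Hence $w-\widetilde w=e^{NL}W$, where $W\in\cH_N$ if $N\ge1$ and $W\in\operatorname{span}\{1,L\}$ if $N=0$, with coefficients smooth in $y$. Setting $U_N=\widetilde U+W$ completes the induction.

No non-zero polynomial in $L$ lies in $e^{L/2}L^2$ near $-\infty$. With \eqref{rem}, this gives the statement about arcs by induction on $n$. If all $U_n$ vanish, then $u\equiv0$ by \eqref{rem} and unique continuation. Finally, $U_m$ solves the homogeneous form of \eqref{rec}. Its polynomial solutions are the elements of $\cH_m$, together with multiples of $L$ when $m=0$. The latter are excluded because $u$ is bounded.
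\end{proof}

For the rest of this section let $u\not\equiv0$, and let $q$ be a wedge potential. Choose a continuity point $\theta_0$ of $q$. On $[\theta_0,\theta_0+2\pi]$ write
\begin{equation}\label{V}
q=\kappa+V,\qquad V=c\,\chi_{(s,t)},\qquad \theta_0<s<t<\theta_0+2\pi,\qquad \omega=t-s .
\end{equation}
Put $\tau=\theta-\theta_0$, $A=e^{-2is}$ and $B=e^{-2it}$. For integers $N\ne0$ define
\begin{align}
\mu_N&=\frac c{2\pi}\int_s^te_{-2N}\,d\theta=\frac{c\,(A^N-B^N)}{4\pi iN},\label{mu}\\
\nu_N&=\frac c{2\pi}\int_s^t\tau e_{-2N}\,d\theta=\frac{c\,(sA^N-tB^N)}{4\pi iN}+\Big(\frac1{2iN}-\theta_0\Big)\mu_N.\label{nu}
\end{align}

From now on $n$ runs through $\cN=\{m,m+2,m+4,\dots\}$. The kernel $\cH_n$ of $P_n$ on $H^2(\T)$ is orthogonal to its range. Comparing the two top coefficients in \eqref{rec} therefore shows that $U_{m+2p}$ has degree at most $p$. We write
\[
U_n=\frac{L^p}{p!}h_n+\frac{L^{p-1}}{(p-1)!}g_n+\frac{L^{p-2}}{(p-2)!}f_n+\cdots,\qquad n=m+2p,
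\]
omitting negative powers. Then \eqref{rec} gives $h_n\in\cH_n$ and
\begin{align}
P_ng_n+2nh_n&=-(V+\kappa+\partial_y^2)h_{n-2},&&n\ge m+2,\label{g}\\
P_nf_n+2ng_n+h_n&=-(V+\kappa+\partial_y^2)g_{n-2},&&n\ge m+4.\label{f}
\end{align}
Set
\[
h_n=a_ne_n+b_ne_{-n},\qquad \tilde h_n:=(\kappa+\partial_y^2)h_n=\tilde a_ne_n+\tilde b_ne_{-n},
\]
with $a_0=b_0$ and $\tilde a_0=\tilde b_0$ if $m=0$. When $d=3$, all coefficients are evaluated, after differentiation, at one fixed $y$ with $h_m(\cdot,y)\ne0$.

\begin{lemma}\label{first}
Both $(a_n,b_n)$ and $(\tilde a_n,\tilde b_n)$ satisfy
\begin{equation}\label{R1}
-2(n+2)\begin{pmatrix}a_{n+2}\\ b_{n+2}\end{pmatrix}
=\begin{pmatrix}\mu_1&\mu_{n+1}\\ \mu_{-n-1}&\mu_{-1}\end{pmatrix}
\begin{pmatrix}a_n\\ b_n\end{pmatrix}.
\end{equation}
Suppose that $q$ has a corner and that $s=-t$, so that $\mu:=\mu_1=\mu_{-1}\ne0$. Define $\lambda_m=1$ and $\lambda_{n+2}=-\mu\lambda_n/(2n+4)$. Then the limit
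\[
(a_\infty,b_\infty,\tilde a_\infty,\tilde b_\infty)=\lim_{n\to\infty}\lambda_n^{-1}(a_n,b_n,\tilde a_n,\tilde b_n)
\]
exists, and $(a_\infty,b_\infty)\ne(0,0)$.
\end{lemma}
\begin{proof}
Integrate \eqref{g}, with index $n+2$, against $e_{\mp(n+2)}$. This gives \eqref{R1} for every $y$, and we may apply $\kappa+\partial_y^2$ to it.

If $s=-t$, then $\mu_N=c\sin(N\omega)/(2\pi N)$, and \eqref{R1} becomes
\begin{equation}\label{diag}
\frac{a_{n+2}\pm b_{n+2}}{\lambda_{n+2}}=(1\pm\epsilon_n)\frac{a_n\pm b_n}{\lambda_n},\qquad
\epsilon_n=\frac{\sin((n+1)\omega)}{(n+1)\sin\omega}.
\end{equation}
Since $e^{2i\omega}\ne1$, the series $\sum_{n\in\cN}\epsilon_n$ converges by Dirichlet's test. Also $\sum\epsilon_n^2<\infty$, and $|\epsilon_n|<1$ for $n\ge1$. So both products $\prod_{n\in\cN,\,n\ge1}(1\pm\epsilon_n)$ converge to non-zero limits. If $m=0$, then $a_0+b_0\ne0$ and $1+\epsilon_0=2$. The assertions follow.
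\end{proof}

We turn to the second highest power of $L$. For $n\ge m+2$, let $G_n$ be the solution of $P_nG_n=Vh_{n-2}$ on $[\theta_0,\theta_0+2\pi]$ that vanishes on $[\theta_0,s]$. With a prime denoting $\partial_\theta$, we have $P_n\tilde h_{n-2}=4(n-1)\tilde h_{n-2}$ and $P_n(\tau h_n')=-2n^2h_n$. By \eqref{g} there are numbers $\xi_n,\eta_n$ such that
\begin{equation}\label{gform}
g_n=\xi_ne_n+\eta_ne_{-n}-\frac{\tilde h_{n-2}}{4(n-1)}+\frac{\tau h_n'}n-G_n\qquad\text{on }[\theta_0,\theta_0+2\pi].
\end{equation}

\begin{lemma}\label{second}
For $n\in\cN$ and $N=n+4$,
\begin{equation}\label{R2}
\begin{aligned}
&2N\xi_N+2(1-\pi iN)a_N+\mu_1\xi_{n+2}+\mu_{n+3}\eta_{n+2}\\
&\qquad=2i\nu_{n+3}b_{n+2}+C_na_n+D_nb_n+\frac{\mu_2\tilde a_n+\mu_{n+2}\tilde b_n}{2(n+1)(n+3)},
\end{aligned}
\end{equation}
where
\begin{align*}
C_n&=\frac c{4(n+1)}\Big(\mu_2-\frac{n+1}{n+2}A\mu_1-\frac{A^{-n-1}}{n+2}\mu_{n+3}\Big),\\
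D_n&=\frac c{4(n+1)}\Big(\mu_{n+2}-\frac{n+1}{n+2}A^{-1}\mu_{n+3}-\frac{A^{n+1}}{n+2}\mu_1\Big).
\end{align*}
\end{lemma}
\begin{proof}
Write $\langle\phi\rangle=\frac1{2\pi}\int_{\theta_0}^{\theta_0+2\pi}\phi\,e_{-N}\,d\theta$. Equation \eqref{f} with index $N$ gives
\begin{equation}\label{sum}
2N\langle g_N\rangle+a_N+\langle Vg_{n+2}\rangle+(\kappa+\partial_y^2)\langle g_{n+2}\rangle=0 .
\end{equation}
We compute the three averages.

First, \eqref{g} with index $n+2$ gives $4(n+3)\langle g_{n+2}\rangle=\langle Vh_n\rangle$ for every $y$. Hence
\begin{equation}\label{t1}
(\kappa+\partial_y^2)\langle g_{n+2}\rangle=\frac{\langle V\tilde h_n\rangle}{4(n+3)},\qquad
\langle V\tilde h_n\rangle=\mu_2\tilde a_n+\mu_{n+2}\tilde b_n .
\end{equation}

Second, $\psi=\tau h_N'/N-G_N$ belongs to $H^2(\T)$ by \eqref{gform}. It satisfies $\psi(\theta_0)=0$, $\psi'(\theta_0)=h_N'(\theta_0)/N$ and $P_N\psi=-2Nh_N-Vh_{n+2}$. Since $P_N(\tau e_{-N})=-2iNe_{-N}$, Green's formula yields
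\[
\langle\tau P_N\psi\rangle+2iN\langle\psi\rangle=e^{-iN\theta_0}\psi'(\theta_0)=ia_N-ib_Ne^{-2iN\theta_0}.
\]
Direct integration gives $2N\langle\tau h_N\rangle=2\pi Na_N+ib_Ne^{-2iN\theta_0}$. As $\langle g_N\rangle=\xi_N+\langle\psi\rangle$, we obtain
\begin{equation}\label{t2}
2N\langle g_N\rangle=2N\xi_N+(1-2\pi iN)a_N-i\langle\tau Vh_{n+2}\rangle .
\end{equation}

Third, on $(s,t)$ we have $G_{n+2}=c\,(a_n\phi_++b_n\phi_-)/(4n+4)$, where
\[
\phi_\pm=e_{\pm n}-\frac{n+1}{n+2}A^{\pm1}e_{\pm(n+2)}-\frac{A^{\mp(n+1)}}{n+2}e_{\mp(n+2)} .
\]
Indeed, $P_{n+2}\phi_\pm=4(n+1)e_{\pm n}$ and $\phi_\pm(s)=\phi_\pm'(s)=0$. So $\langle VG_{n+2}\rangle=C_na_n+D_nb_n$, and \eqref{gform} gives
\begin{equation}\label{t3}
\langle Vg_{n+2}\rangle=\mu_1\xi_{n+2}+\mu_{n+3}\eta_{n+2}-\frac{\langle V\tilde h_n\rangle}{4(n+1)}+\frac{\langle\tau Vh_{n+2}'\rangle}{n+2}-C_na_n-D_nb_n .
\end{equation}
Insert \eqref{t1}--\eqref{t3} in \eqref{sum}, and use $h_{n+2}'/(n+2)-ih_{n+2}=-2ib_{n+2}e_{-n-2}$.
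\end{proof}

\section{Proof of Theorem \ref{local}: determination of a corner}\label{s4}

By unique continuation, $u_1$ vanishes on no open set. So $u_2\not\equiv0$, and $q_1=q_2$ on $I$. Choose $\theta_0\in I$ at which both potentials are continuous. Write $q_j=\kappa+V_j$ as in \eqref{V}, with parameters $c_j,s_j,t_j,\omega_j,A_j,B_j$ and moments $\mu_N^{(j)},\nu_N^{(j)}$. At this stage $c_2=0$ and $\omega_2=\pi$ are allowed. Rotate the coordinates so that $s_1=-t_1$, and put
\[
\mu=\mu_1^{(1)}=\mu_{-1}^{(1)}\ne0,\qquad \delta_N=\mu_N^{(1)}-\mu_N^{(2)} .
\]

\medskip\noindent\textbf{Step 1: the two solutions have the same coefficients.}
By Lemma \ref{expansion}, the expansions of $u_1$ and $u_2$ agree for $\theta\in I$. An element of $\cH_n$ is determined by its values on an arc. Hence $m$, $h_n$ and $\tilde h_n$ are the same for both solutions. So are $\xi_n$ and $\eta_n$, by \eqref{gform} just to the right of $\theta_0$.

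Subtracting the two versions of \eqref{R1} gives
\begin{equation}\label{star}
\delta_1a_n+\delta_{n+1}b_n=0,\qquad \delta_{-n-1}a_n+\delta_{-1}b_n=0\qquad(n\in\cN).
\end{equation}
Let $\lambda_n$, $\epsilon_n$ and the limits be those of Lemma \ref{first} for $q_1$. The reflection $\theta\mapsto-\theta$ exchanges $a_n$ and $b_n$, so we may assume that $b_\infty\ne0$. Divide the second equation in \eqref{star} by $\lambda_n$ and let $n\to\infty$. Since $\delta_N=O(1/|N|)$, we get $\delta_{-1}=0$. In particular $\mu_{-1}^{(2)}\ne0$, so $c_2\ne0$ and $A_2\ne B_2$.

\medskip\noindent\textbf{Step 2: $\delta_1=0$.}
For real potentials this follows by conjugation. In general, suppose that $\delta_1\ne0$. Both $E_n=-(n+1)\delta_{n+1}/\delta_1$ and $F_n=(n+1)\epsilon_n$ are trigonometric sequences. For large $n$ we have $b_n\ne0$, and $a_n/b_n=E_n/(n+1)$ by \eqref{star}. Thus \eqref{diag} gives
\[
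E_{n+2}\Big(1+\frac{E_nF_n}{(n+1)^2}\Big)=\Big(1+\frac2{n+1}\Big)(E_n+F_n).
\]
By Lemma \ref{trig}, $E_{n+2}=E_n+F_n$. What remains is $2E_{n+2}=E_{n+2}E_nF_n/(n+1)$, which tends to zero. Hence $E_n=F_n=0$ on $\cN$.

It follows that $a_n=0$ and $A_j^{n+1}=B_j^{n+1}$ for all $n\in\cN$ and $j=1,2$. Since $A_j\ne B_j$, this forces $B_j=-A_j$ and $m$ odd. Using $\mu_{-1}^{(j)}=\mu$ in \eqref{mu}, we find
\[
\mu_N^{(j)}=0\quad(N\text{ even}),\qquad \mu_N^{(j)}=-\mu A_j^{N+1}/N\quad(N\text{ odd}).
\]
In particular $\delta_1=-\mu(A_1^2-A_2^2)$. For both potentials we get $D_n=0$ and
\[
2i\nu^{(j)}_{n+3}=-\frac{c_j\omega_jA_j^{n+3}}{2\pi(n+3)}.
\]
The recurrence \eqref{R1} is now diagonal. So $b_{n+2}=-\mu b_n/(2n+4)\neq0$, and $\tilde b_n=\tilde\kappa b_n$ for a constant $\tilde\kappa$. With $Z_n=\xi_{n+2}/b_{n+2}$, equation \eqref{R2} becomes
\[
Z_{n+2}+A_j^2Z_n=A_j^{n+3}R_j(n),\qquad
R_j(n)=\frac1{\mu(n+3)}\Big(\frac{c_j\omega_j}{2\pi}-\frac{\tilde\kappa}{n+1}\Big),\qquad j=1,2.
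\]
The two difference operators on the left commute. Therefore
\[
A_1^{n+3}\big[A_1^2R_1(n+2)+A_2^2R_1(n)\big]=A_2^{n+3}\big[A_2^2R_2(n+2)+A_1^2R_2(n)\big].
\]
Neither bracket vanishes identically: otherwise $|R_j|$ would be $2$-periodic, whereas $R_j\not\equiv0$ tends to zero. So $(A_1/A_2)^{n+3}$ equals a non-zero rational function of $n$ for large $n\in\cN$. The quotient of its values at $n+2$ and $n$ tends to $1$. Hence $A_1^2=A_2^2$ and $\delta_1=0$, a contradiction.

\medskip\noindent\textbf{Step 3: two identities.}
By \eqref{mu}, $\mu_1=AB\mu_{-1}$. So $\delta_{\pm1}=0$ gives $B_j=A_j^{-1}$ and $A_j^2\ne1$ for $j=1,2$. The first equation in \eqref{star} gives $\delta_{n+1}=0$ for large $n$. By Lemma \ref{trig},
\begin{equation}\label{I1}
c_1(A_1^N-A_1^{-N})=c_2(A_2^N-A_2^{-N})\qquad\text{for all }N\equiv m+1\pmod2 .
\end{equation}
The left side of \eqref{R2} is therefore the same for both potentials. So is the last term of \eqref{nu} at index $n+3$.

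For either potential we have $c(A-A^{-1})=4\pi i\mu$ and $\mu_2=\mu(A+A^{-1})/2$. Hence
\[
c(\mu_2-A\mu)=-2\pi i\mu^2,\qquad \mu_{n+2}-A^{-1}\mu_{n+3}=-\frac{\mu A^{-n-3}}n+O(n^{-2}),
\]
and consequently
\[
C_n=-\frac{\pi i\mu^2}{2(n+1)}+\frac{\mu cA}{4n^2}+O(n^{-3}),\qquad
D_n=-\frac{\mu c}{4n^2}\big(A^{n+1}+A^{-n-3}\big)+O(n^{-3}).
\]
The first term of $C_n$ is common to both potentials. Also $b_{n+2}=-\frac{\mu\lambda_n}{2n}(b_\infty+o(1))$. Subtract the two versions of \eqref{R2} and divide by $\mu\lambda_n/(4n^2)$. The result is
\[
b_\infty\big[\Phi_1(n+3)-\Phi_2(n+3)\big]=a_\infty(c_1A_1-c_2A_2)+\frac{2\delta_2\tilde a_\infty}\mu+o(1),
\]
where
\[
\Phi_j(N)=c_j\Big[\Big(\frac{s_j}\pi+A_j^{-2}\Big)A_j^N+\Big(1-\frac{t_j}\pi\Big)A_j^{-N}\Big].
\]
Thus the trigonometric sequence $\Phi_1-\Phi_2$ converges. None of its frequencies $A_j^{\pm2}$ equals $1$, so Lemma \ref{trig} gives
\begin{equation}\label{I2}
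\Phi_1(N)=\Phi_2(N)\qquad\text{for all }N\equiv m+1\pmod2 .
\end{equation}

\medskip\noindent\textbf{Step 4: comparison of frequencies.}
Recall that $A_1=e^{i\omega_1}$.

\smallskip\noindent\emph{Case one: the corner of $q_1$ is not right.}
Then $A_1^2$ is not real, and the left side of \eqref{I1} has the two distinct frequencies $A_1^{\pm2}$. So $A_2^2=A_1^2$ or $A_2^2=A_1^{-2}$.

If $A_2^2=A_1^{-2}$, then \eqref{I1} gives $c_1A_1^N=-c_2A_2^{-N}$. The terms of frequency $A_1^2$ in \eqref{I2} then give $s_1/\pi+A_1^{-2}=t_2/\pi-1$. This is impossible, since $A_1^2$ is not real.

Hence $A_2^2=A_1^2$, and \eqref{I1} gives $c_1A_1^{\pm N}=c_2A_2^{\pm N}$. Now \eqref{I2} yields $s_1=s_2$ and $t_1=t_2$, and then $c_1=c_2$.

\smallskip\noindent\emph{Case two: the corner of $q_1$ is right.}
Then $A_1^2=-1$. If $A_2^2$ were not real, the right side of \eqref{I1} would have a frequency absent from the left side. So $A_2^2=-1$. From $\delta_1=0$ we get $c_1A_1=c_2A_2$, and thus $c_2=\pm c_1$.

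Let $m$ be even. Then $N$ is odd, and $\Phi_j(N)=c_jA_j^N(s_j+t_j-2\pi)/\pi$. By \eqref{I2}, $s_2+t_2=s_1+t_1=0$, so $A_2=e^{i\omega_2}$. If $\omega_1=\omega_2$, then $V_1=V_2$. Otherwise $\{\omega_1,\omega_2\}=\{\pi/2,3\pi/2\}$ and $c_2=-c_1$. In that event $V_1\ne V_2$ throughout $|\theta|<3\pi/4$, which contradicts $|I|>\pi/2$.

Let $m$ be odd. Then $N$ is even, and $\Phi_j(N)=-c_j\omega_jA_j^N/\pi$. By \eqref{I2}, $c_1\omega_1=c_2\omega_2$. Hence $c_1=c_2$, $\omega_1=\omega_2$ and $A_1=A_2$, so $V_2(\theta)$ equals $V_1(\theta)$ or $V_1(\theta+\pi)$. In the second event $V_1$ and $V_2$ agree only on two opposite quadrants, which again contradicts $|I|>\pi/2$.

In both cases $q_1=q_2$. \qed

\section{Proofs of Theorems \ref{main} and \ref{bounded}: determination of interfaces and refractive indices}\label{s5}

We apply Theorem \ref{local} at the highest points where two media differ.

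\begin{proposition}\label{top}
Let $q_1,q_2$ be polyhedral potentials with interfaces $\Gamma_1,\Gamma_2$. Let $u_j\in H^2_{\rm loc}(\R^d)$ solve $\Delta u_j+q_ju_j=0$, with $u_1\not\equiv0$ and $u_1=u_2$ for all large $x_d$. Suppose that $K=\operatorname{supp}(q_1-q_2)$ is non-empty and that $x_d$ attains a maximum $\ell$ on $K$. Then the hyperplane $\Pi=\{x_d=\ell\}$ is contained in $K$, and it is contained in $\Gamma_1$ or in $\Gamma_2$.
\end{proposition}
\begin{proof}
By unique continuation, $u_1=u_2$ in $\{x_d>\ell\}$.

Call a point $P$ \emph{regular} if, near $P$, both $q_j$ are wedge potentials in one coordinate system centred at $P$. For $d=2$ every point is regular. For $d=3$, each point $O$ is the centre of a ball $\B_O$ that meets only those simplices of $\Gamma_1$ and $\Gamma_2$ which contain $O$. In $\B_O$ both potentials are constant along rays from $O$, and every $P\in\B_O\setminus\{O\}$ is regular, with the line $OP$ as $y$-axis. So the irregular points form a locally finite set. In both dimensions, the set $\Pi'$ of regular points of $\Pi$ is connected and dense in $\Pi$.

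\smallskip\noindent\emph{Claim.} Let $\HH$ be an open half-space, let $P\in K\cap\partial\HH$ be regular, and let $u_1=u_2$ in $\HH$ near $P$. Then neither $q_j$ has a corner at $P$, and near $P$ the function $q_1-q_2$ is a non-zero multiple of $1-\chi_{\HH}$.

\smallskip
Indeed, $\sigma=q_1-q_2$ vanishes in $\HH$ near $P$. If $d=3$, the $y$-axis lies in $\partial\HH$, since otherwise independence of $y$ would give $\sigma=0$ near $P$. So $\HH$ corresponds to an arc $I$ of length $\pi$. Since $P\in K$, Theorem \ref{local} excludes a corner of either potential. For a wedge potential without a corner, $q(\theta)+q(\theta+\pi)$ is constant. Thus $\sigma$ is constant on $I+\pi$, and the claim follows.

By the claim, $K\cap\Pi'$ is open and closed in $\Pi'$. To prove $\Pi\subset K$ it suffices to show that $K\cap\Pi'\ne\emptyset$. This is clear for $d=2$.

Let $d=3$, suppose that $K\cap\Pi'=\emptyset$, and take $O\in K\cap\Pi$. In $\B_O$, the set $K$ is a cone over a non-empty compact subset of the open lower hemisphere. Rotate the half-space $\{x_3>\ell\}$ about a horizontal line through $O$ until its boundary first contains a ray of this cone. Call the resulting half-space $\HH$. The angle of rotation is less than $\pi$, and $\HH\cap\B_O$ misses $K$. So $u_1=u_2$ in $\HH\cap\B_O$ by unique continuation. The punctured disc $(\partial\HH\cap\B_O)\setminus\{O\}$ is connected, consists of regular points and meets $K$. By the claim it lies in $K$. But it contains points of the axis of rotation, which belong to $\Pi'$. This contradiction proves $\Pi\subset K$.

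Finally, let $J_j$ be the set of points of $\Pi'$ near which $q_j$ takes two different constant values on the two sides of $\Pi$. Near each point of $\Pi'$, the claim shows that $q_j$ is constant or jumps across exactly one hyperplane. Hence $J_j$ is open and closed in $\Pi'$. Since $q_1-q_2$ jumps across $\Pi$, one of the sets $J_j$ is non-empty. For that index $\Pi\subset\Gamma_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $q_j$ be the potential \eqref{helm} of $(\Lambda_j,k_{j,2})$. By analyticity, $u_1=u_2$ on the whole hyperplane $\{x_d=b\}$. So the coefficients $u_n^+$ in \eqref{ray} agree, and $u_1=u_2$ for $x_d>b$. The zeroth Fourier mode of $u_1$ there is $e^{-i\beta x_d}+u_0^+e^{i\beta x_d}$, so $u_1\not\equiv0$.

Suppose that $q_1\ne q_2$. By periodicity $x_d$ attains its maximum on $\operatorname{supp}(q_1-q_2)$. By Proposition \ref{top}, one of the profiles contains a horizontal hyperplane. That hyperplane separates its upper and lower domains, so this profile is flat. By hypothesis it is $\Lambda_2$.

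By \eqref{flat}, for $x_d>b$ both fields then equal $v=u^i+u_0^+e^{i\alpha\cdot\tilde x+i\beta x_d}$. This function solves $\Delta v+k_1^2v=0$ in $\R^d$. Apply Proposition \ref{top} to $(q_1,u_1)$ and $(k_1^2,v)$, where the second interface is empty. It shows that $\Lambda_1$ is flat, a contradiction.

Hence $q_1=q_2$, which means that $\Lambda_1=\Lambda_2$ and $k_{1,2}=k_{2,2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
By Rellich's lemma the total fields agree outside a ball. They do not vanish identically, since otherwise $u^i$ would be an entire radiating solution and hence zero; see \cite[Chapter 2]{CK}. The support of $q_1-q_2$ is compact, so it contains no hyperplane. By Proposition \ref{top} it is empty.
\end{proof}

\section{Appendix: non-uniqueness for analytic profiles}\label{s6}

We prove Theorem \ref{counter} by prescribing the field above the grating and solving for the profile. We work with the vertical derivative of the field, as in Baiocchi's transformation for free boundary problems \cite{Ba}.

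Let $d=2$, $\alpha=0$ and $k_1=k=1/2$. For real $\varepsilon$ put
\[
v=\cos kx_2+\sin kx_2+\varepsilon e^{-\sqrt{1-k^2}\,x_2}\cos x_1 .
\]
Then $\Delta v+k^2v=0$, and $(1-i)v$ has the form of the upper expansion in \eqref{ray}. For real $f\in C^{2,1/2}(\T)$ and $\varrho>0$, let $p$ be the bounded periodic solution of
\[
\Delta p=\varrho^2p\quad\text{in }\{x_2<f(x_1)\},\qquad p=\partial_2v\quad\text{on }\{x_2=f(x_1)\}.
\]
It decays exponentially, with its derivatives, as $x_2\to-\infty$. Define
\[
\mathcal F(f,\varepsilon,\varrho)=\big[(\partial_2-f'\partial_1)(p-\partial_2v)-(k^2+\varrho^2)v\big]_{x_2=f(x_1)} .
\]
The substitution $x_2\mapsto x_2-f(x_1)$ turns the problem for $p$ into one on a fixed half-cylinder, with coefficients and data depending smoothly on $(f,\varepsilon,\varrho)$. That problem is uniquely solvable in $C^{2,1/2}$, by the maximum principle and Schauder theory. So $\mathcal F$ is a $C^1$ map into $C^{1,1/2}(\T)$.

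At $(f,\varepsilon,\varrho)=(0,0,k)$ we have $p=ke^{kx_2}$. The function $w_0(x_2)=p-\partial_2v$ satisfies $w_0'(0)=2k^2$ and $w_0''(0)=2k^3$. Hence $\mathcal F(0,0,k)=0$. A variation $\phi$ of $f$ changes $p$, to first order, by the decaying solution with boundary value $-2k^2\phi$. Since $\partial_2v=k$ on $\{x_2=0\}$,
\[
\partial_f\mathcal F(0,0,k)\phi=-2k^2(k^2-\partial_1^2)^{1/2}\phi+\big(w_0''(0)-2k^3\big)\phi=-2k^2(k^2-\partial_1^2)^{1/2}\phi .
\]
This is an isomorphism from $C^{2,1/2}(\T)$ onto $C^{1,1/2}(\T)$, because the Neumann problem for $\Delta-k^2$ in the half-cylinder is uniquely solvable. The implicit function theorem gives small solutions $f=f_{\varepsilon,\varrho}$ of $\mathcal F=0$ for $(\varepsilon,\varrho)$ near $(0,k)$. We may assume that $v>0$ on their graphs.

For such an $f$, define below the graph
\[
u(x)=\int_{-\infty}^{x_2}p(x_1,z)\,dz,\qquad w=u-v .
\]
These functions are $C^2$ up to the graph. They satisfy $\Delta u=\varrho^2u$ and
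\[
\Delta w=\varrho^2w+(k^2+\varrho^2)v,
\]
and $\partial_2w=0$ on the graph. For $W(x_1)=w(x_1,f(x_1))$ it follows that
\[
W'=\partial_1w,\qquad W''=\partial_1^2w+f'\partial_1\partial_2w=\varrho^2W-\mathcal F=\varrho^2W .
\]
Since $W$ is periodic, $W=0$. So $w$ and $\nabla w$ vanish on the graph. The function equal to $(1-i)v$ above the graph and to $(1-i)u$ below it is therefore a total field with $k_2=i\varrho$. Its coefficients $u_n^+$ do not depend on $\varrho$.

Fix a small $\varepsilon\ne0$ and let $\varrho$ vary near $k$. The profiles are not flat, by \eqref{flat}. They are analytic by the following theorem of Kinderlehrer and Nirenberg \cite{KN}. Suppose that $w$ is $C^2$ up to a $C^1$ boundary, has zero Cauchy data there, and solves $\Delta w=a(x,w)$ with $a$ analytic and $a(x,0)\ne0$ on the boundary. Then the boundary is analytic.

If two values $\varrho\ne\hat\varrho$ gave the same profile, Green's formula would give $(\varrho^2-\hat\varrho^2)\int u\hat u=0$, the integral being over one period below the graph. But $u$ and $\hat u$ are positive by the maximum principle. So the profiles are distinct, which proves (i).

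For (ii), regard these total fields as functions of $(x_1,x_3)$ and multiply them by $e^{ix_2}$. We obtain total fields in $\R^3$ for the profiles $x_3=f_{\varepsilon,\varrho}(x_1)$, with $\alpha=(0,1)$, $\beta=1/2$, $k_1^2=5/4$ and $k_2^2=1-\varrho^2\in(0,1)$. \qed

\section{Concluding remarks}\label{s7}

Theorem \ref{main} and formula \eqref{flat} describe all pairs of gratings in $\mathcal P$ with the same data for one plane wave. Proposition \ref{top} also applies to periodic stacks of several materials with polyhedral inclusions. Within the class of such structures whose interfaces contain no horizontal hyperplane, one wave determines all interfaces and indices.

Three questions are not answered here. The first is TM polarization, where the corner exponents are in general not integers and the recurrences of Section \ref{s3} do not apply. The second concerns junctions of three or more materials, where the matrix in \eqref{R1} may be singular. The third is uniqueness for smooth non-flat profiles when $d=2$ and $k_2>0$, a case that Theorem \ref{counter} does not cover.

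\end{document}
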